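\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{ta}{Theorem 1}
\newtheorem*{tb}{Theorem 2}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\co}{\overline{\mathrm{co}}^{\,*}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Szlenk and $w^*$-dentability indices]{A short proof of the optimal estimate between \\ the Szlenk and $w^*$-dentability indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We give a short, self-contained proof of Causey's theorem that a $w^*$-compact set with Szlenk index at most $\omega^\xi$ has $w^*$-dentability index at most $\omega^{1+\xi}$. The proof is a transfinite induction carried out on the probability measures on the set. It applies directly to the $w^*$-closed, convex hull, and it works for each fixed $\ee$ with an arbitrarily small loss in $\ee$.
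\end{abstract}

\maketitle

\section{Introduction}

The Szlenk index, which goes back to \cite{Szlenk}, counts the steps needed to exhaust a $w^*$-compact set by repeatedly removing its relatively $w^*$-open subsets of small diameter. If only slices may be removed, one obtains the $w^*$-dentability index. The second process is slower, but it preserves convexity, which makes it useful for constructing equivalent norms (see the survey \cite{L}). Denote the two indices of a set $K$ by $Sz(K)$ and $Dz(K)$. Completing a line of work which we recall in the next section, Causey \cite{C} determined how much slower the second process can be.

\begin{ta}[Causey] Let $K$ be a $w^*$-compact subset of the dual of a Banach space $X$, and let $\xi$ be an ordinal.
\begin{enumerate}[(i)]
\item If $Sz(K)\leqslant \omega^\xi$, then $Dz(K)\leqslant \omega^{1+\xi}$.
\item If $K$ is convex, then $Dz(K)\leqslant \omega Sz(K)$. If in addition $Sz(K)\geqslant \omega^\omega$, then $Dz(K)=Sz(K)$.
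\end{enumerate}
\end{ta}

The factor $\omega$ is needed even for dual balls \cite{HLP}, \cite{HS}.

The proof in \cite{C} first characterizes the Szlenk index by a game on a well-founded tree. This rests on a description of the index by weakly null trees \cite{Calt} and on a stabilization theorem for weighted trees. A winning strategy in the game is then applied to trees in $L_p(X)$, and a lemma of Lancien leads from $L_p(X)$ back to $Dz(K)$. Sets which are not convex are handled by Causey's theorem on the Szlenk index of a convex hull \cite{Chull}.

The purpose of this note is to prove Theorem 1 without any of these tools. We use only compactness, the Hahn--Banach theorem, and textbook facts about Radon measures. The game characterization, a separate result of \cite{C}, is neither used nor reproved. Our argument gives the following more precise form of (i), in which $\co(K)$ is the $w^*$-closed, convex hull of $K$.

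\begin{tb} Let $K\subset X^*$ be $w^*$-compact, let $\xi$ be an ordinal, and let $0<\ee<\delta$. If $Sz(K,\ee)\leqslant \omega^\xi$, then $Dz(\co(K),\delta)\leqslant \omega^{1+\xi}$.
\end{tb}

The idea is to slice the set of probability measures on $K$ instead of $\co(K)$. Suppose that $K$ is exhausted by finitely many blocks of $\omega^\zeta$ Szlenk derivations, and let $r(x^*)$ be the number of blocks which $x^*$ survives. Given a set of measures, choose a member which nearly minimizes $\int r$, and a continuous $u\geqslant r$ which has nearly the same integral against it. The members for which $\int u$ is close to this minimum form a slice, and all of them have most of their mass on the compact set $\{u-r\leqslant 1/2\}$. On that set $r$ is continuous, so a single block exhausts it. This reduces the case $\zeta+1$ to the case $\zeta$. The case $\xi=0$ follows from the parallelogram law, and it is the only source of the extra factor $\omega$.

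\section{Definitions}

\subsection{The indices}

Let $X$ be a real or complex Banach space. By a \emph{slice} we mean a set $\{x^*\in X^*:\re x^*(x)>a\}$, where $x\in X$ and $a\in\rr$. For $K\subset X^*$ and $\ee>0$, the set $s_\ee(K)$ is what remains of $K$ after removing every $w^*$-open set $V$ with $\diam(V\cap K)\leqslant\ee$. The set $d_\ee(K)$ is defined in the same way, with $V$ required to be a slice. The iterates $s_\ee^\alpha(K)$ and $d_\ee^\alpha(K)$ start from $K$ at $\alpha=0$, and intersections are taken at limit ordinals. The least $\alpha$ with $s_\ee^\alpha(K)=\varnothing$ is denoted by $Sz(K,\ee)$, which is $\infty$ if there is no such $\alpha$, and $Sz(K)=\sup_{\ee>0}Sz(K,\ee)$. Using $d_\ee$ in place of $s_\ee$ gives $Dz(K,\ee)$ and $Dz(K)$. By convention, $\infty$ exceeds every ordinal and $\omega\infty=\infty$.

The following facts are immediate from the definitions by induction.
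\begin{enumerate}[(a)]
\item The maps $s_\ee^\alpha$ and $d_\ee^\alpha$ preserve inclusions, $s_\ee^\beta(s_\ee^\alpha(K))=s_\ee^{\alpha+\beta}(K)$, and $s_\ee^\alpha(K)\subset d_\ee^\alpha(K)$. In particular, $Sz(K)\leqslant Dz(K)$.
\item If $K$ is $w^*$-compact, so is each $s_\ee^\alpha(K)$. In this case, if $\alpha$ is a limit ordinal and $s_\ee^\alpha(K)=\varnothing$, then $s_\ee^\beta(K)=\varnothing$ for some $\beta<\alpha$.
\item If $K_1,\ldots,K_n$ are pairwise disjoint and $w^*$-compact, then each is relatively $w^*$-open in their union, and so $s_\ee^\alpha(\bigcup_j K_j)=\bigcup_j s_\ee^\alpha(K_j)$.
\item $s_{\ee/2}^\alpha(\frac12 y^*+\frac12K)=\frac12y^*+\frac12s_\ee^\alpha(K)$ for every $y^*\in X^*$.
\end{enumerate}

The first upper estimates for $Dz$ concerned $K=B_{X^*}$, whose indices are written $Sz(X)$ and $Dz(X)$. Lancien \cite{L0} showed that if $Sz(X)$ is countable, then $Dz(X)$ is bounded by a countable ordinal depending only on $Sz(X)$. Raja \cite{R} obtained $Dz(X)\leqslant\omega^{Sz(X)}$ in general. H\'ajek and Schlumprecht \cite{HS} reached the optimal bound for countable $Sz(X)$ by estimating $Sz(L_p(X))$. After \cite{C}, Causey \cite{CLp} extended their estimate for $L_p(X)$ to all ordinals and all $w^*$-compact sets. This gives another proof of Theorem 1, again by trees and games.

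The closest earlier work in method is that of Lancien, Proch\'azka and Raja \cite{LPR}. They compare the Szlenk index with the convex Szlenk index when $Sz(K)\leqslant\omega^n$, $n\in\nn$, by a geometric induction on $n$. Like us, they pass from one power of $\omega$ to the next, and they use the classical observation that the points of a thin slice of a convex hull draw most of their weight from a small part of the original set.

\subsection{Measures}

From here through Section 4, we fix a non-empty, $w^*$-compact set $K\subset X^*$, a number $R>0$ with $K\subset RB_{X^*}$, and numbers $0<\ee<\delta$. The set $K$ carries its $w^*$-topology, and $C(K)$ is the space of real-valued continuous functions on $K$. Let $P$ be the set of Radon probability measures on $K$. It is convex, and it is compact in the $w^*$-topology of $C(K)^*$, with which we endow it. We write $\mu(f)=\int f\,d\mu$ for bounded Borel functions $f$.

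The \emph{barycenter map} $b:P\to X^*$ is given by
$$b(\mu)(x)=\int_K x^*(x)\,d\mu(x^*).$$
It is affine and $w^*$-$w^*$-continuous. Thus $b(P)$ is $w^*$-compact and convex, and since it contains $K$, it contains $\co(K)$. The use of measures to study fragmentability of convex hulls is classical; see \cite{N}.

We need two standard facts (see \cite[Chapter 2]{Rudin}). First, if $r$ is a finite sum of indicator functions of closed subsets of $K$, then by regularity and Urysohn's lemma,
\begin{equation}\label{regular}
\mu(r)=\inf\{\mu(u):u\in C(K),\ u\geqslant r\}\qquad\text{for all }\mu\in P.
\end{equation}
Second, if open sets $U_1,\ldots,U_n\subset K$ cover a closed set $L$, there is a \emph{partition of unity on $L$} subordinate to them. This means non-negative $g_1,\ldots,g_n\in C(K)$ such that $g_i=0$ off $U_i$, $\sum_i g_i\leqslant 1$ on $K$, and $\sum_i g_i=1$ on $L$.

\section{A derivation on sets of measures}

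For a closed, convex set $A\subset P$, let
$$A'=\co\Bigl\{\frac{\mu+\nu}{2}:\mu,\nu\in A,\ \|b(\mu)-b(\nu)\|>\delta\Bigr\}.$$
This is a closed, convex, possibly empty subset of $A$. Put $A^0=A$, $A^{\alpha+1}=(A^\alpha)'$, and $A^\alpha=\bigcap_{\beta<\alpha}A^\beta$ for limit $\alpha$. Then $(A^\alpha)^\beta=A^{\alpha+\beta}$.

Controlling slices through midpoints is a known device, often called Lancien's midpoint argument. So is bounding the number of derivations by the midpoint gap of a convex function, as we do in the case $\xi=0$ below. See \cite{GLR} and \cite{GR}.

\begin{lemma}\label{transfer} For every ordinal $\alpha$, $d_\delta^\alpha(\co(K))\subset b(P^\alpha)$.
\end{lemma}

\begin{proof} Write $D_\alpha=d_\delta^\alpha(\co(K))$. We induct on $\alpha$, the case $\alpha=0$ having been noted above.

Suppose that $D_\alpha\subset b(P^\alpha)$ and $x^*\in D_\alpha\setminus b(P^{\alpha+1})$. Since $b(P^{\alpha+1})$ is $w^*$-compact and convex, it is disjoint from some slice $S$ containing $x^*$. Any two points of $S\cap D_\alpha$ can be written as $b(\mu)$ and $b(\nu)$ with $\mu,\nu\in P^\alpha$. Their midpoint lies in $S$, so $(\mu+\nu)/2\notin P^{\alpha+1}$, and therefore $\|b(\mu)-b(\nu)\|\leqslant\delta$. Thus $\diam(S\cap D_\alpha)\leqslant\delta$ and $x^*\notin D_{\alpha+1}$.

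If $\alpha$ is a limit ordinal and $x^*\in D_\alpha$, the sets $P^\beta\cap b^{-1}(\{x^*\})$, $\beta<\alpha$, are compact, decreasing, and non-empty by the inductive hypothesis. They have a common point, so $x^*\in b(P^\alpha)$.
\end{proof}

\section{Measures concentrated on a set of small Szlenk index}

\subsection{Two lemmas}

The first lemma serves the base case of the induction, and the second serves the successor case.

\begin{lemma}\label{base} Suppose that $L\subset K$ is closed and $s_\ee(L)=\varnothing$. Then there exist continuous functions $g_1,\ldots,g_n:K\to[0,1]$ such that for all $\mu,\nu\in P$,
$$\|b(\mu)-b(\nu)\|\leqslant\ee+2R(\mu+\nu)(K\setminus L)+R\sum_{i=1}^n|\mu(g_i)-\nu(g_i)|.$$
\end{lemma}

\begin{proof} By compactness, $L$ is covered by open sets $U_1,\ldots,U_n\subset K$ such that each $U_i\cap L$ is non-empty and has diameter at most $\ee$. (Take $n=0$ if $L=\varnothing$.) Let $g_1,\ldots,g_n$ be a partition of unity on $L$ subordinate to these sets.

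Fix $x\in B_X$ and let $f(x^*)=\re x^*(x)$. Choose $c_i\in[-R,R]$ with $|f-c_i|\leqslant\ee/2$ on $U_i\cap L$, and let $g=\sum_ic_ig_i$. Then $|f-g|\leqslant\ee/2$ on $L$ and $|f-g|\leqslant2R$ on $K$. Hence
\begin{align*}
\re\,(b(\mu)-b(\nu))(x)&\leqslant\mu(|f-g|)+\nu(|f-g|)+|\mu(g)-\nu(g)|\\
&\leqslant\ee+2R(\mu+\nu)(K\setminus L)+R\sum_{i=1}^n|\mu(g_i)-\nu(g_i)|.
\end{align*}
Now take the supremum over $x\in B_X$.
\end{proof}

\begin{lemma}\label{rank} Suppose that $L\subset K$ is closed and $s_\ee^{\alpha n}(L)=\varnothing$, where $\alpha$ is an ordinal and $n\in\nn$. Let $L_j=s_\ee^{\alpha j}(L)$ and $r=\sum_{j=1}^n1_{L_j}$. Then for every $u\in C(K)$ with $u\geqslant r$, the set
$$M=\{x^*\in L:u(x^*)-r(x^*)\leqslant1/2\}$$
is closed and satisfies $s_\ee^\alpha(M)=\varnothing$.
\end{lemma}

\begin{proof} For $0\leqslant j<n$, the set $M_j=\{x^*\in L_j:u(x^*)\leqslant j+1/2\}$ is closed. It does not meet $L_{j+1}$, where $u\geqslant r\geqslant j+1$. Since $r=j$ on $L_j\setminus L_{j+1}$, it follows that $M_j=M\cap(L_j\setminus L_{j+1})$. Thus $M$ is the disjoint union of the closed sets $M_0,\ldots,M_{n-1}$. Moreover,
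$$s_\ee^\alpha(M_j)\subset M_j\cap s_\ee^\alpha(L_j)=M_j\cap L_{j+1}=\varnothing,$$
and (c) finishes the proof.
\end{proof}

\subsection{The induction}

We will apply the next proposition only with $L=K$, $A=P$, and $\varphi=0$. The function $\varphi$ is there to make the induction work: it records the mass which is discarded when $L$ is replaced by a smaller set. Put
$$\theta=\frac{\delta-\ee}{4R}>0.$$

\begin{proposition}\label{main} Let $\xi$ be an ordinal and let $L\subset K$ be closed with $s_\ee^{\omega^\xi}(L)=\varnothing$. Suppose that $A\subset P$ is closed and convex, $\varphi\in C(K)$, and
$$\mu(K\setminus L)\leqslant\mu(\varphi)\qquad\text{for all }\mu\in A.$$
Then $\mu(\varphi)\geqslant\theta$ for all $\mu\in A^{\omega^{1+\xi}}$.
\end{proposition}

\begin{proof} We induct on $\xi$, for all $L$, $A$, $\varphi$ at once. Assume for a contradiction that some $\mu_0\in A^{\omega^{1+\xi}}$ satisfies $\mu_0(\varphi)<\theta$.

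\medskip\noindent\emph{Case 1: $\xi=0$.} Take $g_1,\ldots,g_n$ from Lemma \ref{base} and let
$$F(\mu)=\mu(\varphi)+t\sum_{i=1}^n\bigl(1-\mu(g_i)^2\bigr),$$
where $t>0$ is so small that $F(\mu_0)<\theta$. For $k\in\nn$, let $m_k=\inf_{A^k}F$. Then $0\leqslant m_k\leqslant m_{k+1}\leqslant F(\mu_0)$, so $m_{k+1}-m_k\to0$.

Since $F$ is continuous and concave, its infimum over a set equals its infimum over the closed, convex hull of that set. By the definition of $A^{k+1}$, there are therefore $\mu_k,\nu_k\in A^k$ with $\|b(\mu_k)-b(\nu_k)\|>\delta$ whose midpoint $\lambda_k$ satisfies $F(\lambda_k)<m_{k+1}+1/k$. By the parallelogram law,
$$\frac t4\sum_{i=1}^n\bigl(\mu_k(g_i)-\nu_k(g_i)\bigr)^2=F(\lambda_k)-\frac{F(\mu_k)+F(\nu_k)}2<m_{k+1}-m_k+\frac1k\longrightarrow0.$$
Also $\lambda_k(K\setminus L)\leqslant\lambda_k(\varphi)\leqslant F(\lambda_k)<F(\mu_0)+1/k$. Applying Lemma \ref{base} to $\mu_k,\nu_k$ and letting $k\to\infty$, we obtain
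$$\delta\leqslant\ee+4RF(\mu_0)<\ee+4R\theta=\delta,$$
a contradiction.

\medskip\noindent\emph{Case 2: $\xi=\zeta+1$.} By (b), $s_\ee^{\omega^\zeta n}(L)=\varnothing$ for some $n\in\nn$. Take $r$ from Lemma \ref{rank} with $\alpha=\omega^\zeta$, and let
$$F(\mu)=\mu(\varphi)+t\mu(r),$$
where $t>0$ is so small that $F(\mu_0)<\theta$. For $k\in\nn$, let $A_k=A^{\omega^{1+\zeta}k}$ and $m_k=\inf_{A_k}F$. Each $A_k$ contains $\mu_0$, so again $0\leqslant m_k\leqslant m_{k+1}\leqslant F(\mu_0)$ and $m_{k+1}-m_k\to0$. Fix $k$ so large that
$$m_{k+1}+\frac2t(m_{k+1}-m_k)<\theta.$$
By \eqref{regular}, $m_{k+1}$ is the infimum of $\mu(\varphi+tu)$ over all $\mu\in A_{k+1}$ and all continuous $u\geqslant r$. We may therefore fix $\mu_1\in A_{k+1}$ and a continuous $u\geqslant r$ such that the continuous functions
$$h=\varphi+tu,\qquad\psi=h+\frac2t(h-m_k)$$
satisfy $\mu_1(\psi)<\theta$.

Let $M$ be the closed set which Lemma \ref{rank} associates with $u$, so that $s_\ee^{\omega^\zeta}(M)=\varnothing$. We have $1_{K\setminus M}\leqslant1_{K\setminus L}+2(u-r)$ and $\varphi\leqslant h$. Hence for every $\nu\in A_k$,
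$$\nu(K\setminus M)\leqslant\nu(\varphi)+2\nu(u-r)=\nu(\varphi)+\frac2t\bigl(\nu(h)-F(\nu)\bigr)\leqslant\nu(h)+\frac2t\bigl(\nu(h)-m_k\bigr)=\nu(\psi).$$
Thus the inductive hypothesis for $\zeta$ applies to $M$, $A_k$, $\psi$. Since $\mu_1\in A_{k+1}=(A_k)^{\omega^{1+\zeta}}$, it gives $\mu_1(\psi)\geqslant\theta$, a contradiction.

\medskip\noindent\emph{Case 3: $\xi$ is a limit ordinal.} By (b), $s_\ee^{\omega^\zeta}(L)=\varnothing$ for some $\zeta<\xi$. Since $\mu_0\in A^{\omega^{1+\zeta}}$, the inductive hypothesis gives $\mu_0(\varphi)\geqslant\theta$, a contradiction.
\end{proof}

\section{Proof of the main theorem}

All indices of the empty set are $0$, so we may assume in both theorems that $K\neq\varnothing$.

\begin{proof}[Proof of Theorem 2] Apply Proposition \ref{main} with $L=K$, $A=P$, and $\varphi=0$. Since $\theta>0$, the conclusion says that $P^{\omega^{1+\xi}}=\varnothing$. By Lemma \ref{transfer}, $d_\delta^{\omega^{1+\xi}}(\co(K))=\varnothing$.
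\end{proof}

\begin{proof}[Proof of Theorem 1] (i) For every $\delta>0$ we have $Sz(K,\delta/2)\leqslant\omega^\xi$, so Theorem 2 gives $Dz(K,\delta)\leqslant Dz(\co(K),\delta)\leqslant\omega^{1+\xi}$.

(ii) If $Sz(K)=\infty$, then $Dz(K)=\infty$ by (a), and we are done. Otherwise $Sz(K)$ is a power of $\omega$. This is well known (see \cite{L}, \cite{Chull}), and we repeat the usual argument. Let $\alpha<Sz(K)$, and choose $\ee>0$ and $x^*\in s_\ee^\alpha(K)$. For every $y^*\in K$, (d) and the convexity of $K$ give
$$\tfrac12y^*+\tfrac12x^*\in s_{\ee/2}^\alpha(\tfrac12y^*+\tfrac12K)\subset s_{\ee/2}^\alpha(K).$$
So $\frac12x^*+\frac12K\subset s_{\ee/2}^\alpha(K)$, and by (d) again, $x^*\in s_{\ee/2}^\alpha(\frac12x^*+\frac12K)\subset s_{\ee/2}^{\alpha+\alpha}(K)$. Thus $\alpha<Sz(K)$ implies $\alpha+\alpha<Sz(K)$. Now let $\eta$ be the ordinal with $\omega^\eta\leqslant Sz(K)<\omega^{\eta+1}$. If $\omega^\eta<Sz(K)$, then $\omega^\eta2^n<Sz(K)$ for all $n\in\nn$, which is impossible. Hence $Sz(K)=\omega^\eta$.

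By (a) and (i),
$$\omega^\eta=Sz(K)\leqslant Dz(K)\leqslant\omega^{1+\eta}=\omega Sz(K).$$
If $Sz(K)\geqslant\omega^\omega$, then $\eta\geqslant\omega$, so $1+\eta=\eta$ and equality holds throughout.
\end{proof}

We close with three remarks. First, the range of $\delta$ in Theorem 2 cannot be extended below $\ee$. For $X=\ell_1$ and $K=B_{\ell_\infty}$, every non-empty, relatively $w^*$-open subset of $K$ has diameter $2$. Thus $Sz(K,2)=1$, while $Dz(K,\delta)=\infty$ for all $0<\delta<2$.

Second, for $\xi\geqslant\omega$, Theorem 2 shows that $Sz(K)\leqslant\omega^\xi$ implies $Sz(\co(K))\leqslant\omega^\xi$. In this range the convex hull estimate of \cite{Chull}, an ingredient of the original proof, is a consequence of the present one.

Finally, as in \cite{C}, Theorem 1 applies to operators. The indices of $T:X\to Y$ are those of the $w^*$-compact, convex set $T^*B_{Y^*}$, and so $Sz(T)\leqslant Dz(T)\leqslant\omega Sz(T)$.

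\begin{thebibliography}{99}

\bibitem{Calt} R.M. Causey, \emph{An alternate description of the Szlenk index with applications}, Illinois J. Math. 59 (2015), 359--390.

\bibitem{Chull} R.M. Causey, \emph{The Szlenk index of injective tensor products and convex hulls}, arXiv:1604.07875.

\bibitem{C} R.M. Causey, \emph{A note on the relationship between the Szlenk and $w^*$-dentability indices of arbitrary $w^*$-compact sets}, arXiv:1608.03668.

\bibitem{CLp} R.M. Causey, \emph{The Szlenk index of $L_p(X)$ and $A_p$}, arXiv:1701.06226.

\bibitem{GLR} L. Garc\'ia-Lirola, M. Raja, \emph{Maps with the Radon--Nikod\'ym property}, arXiv:1612.08585.

\bibitem{GR} G. Grelier, M. Raja, \emph{On uniformly convex functions}, arXiv:2102.03086.

\bibitem{HLP} P. H\'ajek, G. Lancien, A. Proch\'azka, \emph{Weak$^*$ dentability index of spaces $C([0,\alpha])$}, arXiv:0901.0681.

\bibitem{HS} P. H\'ajek, Th. Schlumprecht, \emph{The Szlenk index of $L_p(X)$}, Bull. Lond. Math. Soc. 46 (2014), 415--424.

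\bibitem{L0} G. Lancien, \emph{On the Szlenk index and the weak$^*$-dentability index}, Quart. J. Math. Oxford 47 (1996), 59--71.

\bibitem{L} G. Lancien, \emph{A survey on the Szlenk index and some of its applications}, RACSAM Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat. 100 (2006), 209--235.

\bibitem{LPR} G. Lancien, A. Proch\'azka, M. Raja, \emph{Szlenk indices of convex hulls}, arXiv:1504.06997.

\bibitem{N} I. Namioka, \emph{Radon--Nikod\'ym compact spaces and fragmentability}, Mathematika 34 (1987), 258--281.

\bibitem{R} M. Raja, \emph{Dentability indices with respect to measures of non-compactness}, J. Funct. Anal. 253 (2007), 273--286.

\bibitem{Rudin} W. Rudin, \emph{Real and Complex Analysis}, 3rd ed., McGraw-Hill, New York, 1987.

\bibitem{Szlenk} W. Szlenk, \emph{The non-existence of a separable reflexive Banach space universal for all separable reflexive Banach spaces}, Studia Math. 30 (1968), 53--61.

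\end{thebibliography}

\end{document}
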